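\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,tikz-cd}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainlem}[thm]{Main Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fac}[thm]{Fact}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{con}[thm]{Construction}
\newtheorem{que}[thm]{Question}
\newtheorem{ques}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\rr}{\mathfrak r}
\newcommand{\spl}{\mathfrak s}
\newcommand{\addn}{\operatorname{add}(\mathcal N)}
\newcommand{\covn}{\operatorname{cov}(\mathcal N)}
\newcommand{\nonn}{\operatorname{non}(\mathcal N)}
\newcommand{\cofn}{\operatorname{cof}(\mathcal N)}
\newcommand{\nonm}{\operatorname{non}(\mathcal M)}
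\newcommand{\covm}{\operatorname{cov}(\mathcal M)}
\newcommand{\R}{\mathbf R}
\newcommand{\LCU}{\operatorname{LCU}}
\newcommand{\bv}[1]{\llbracket #1\rrbracket}

\title[Cicho\'n's maximum with $\bb<\spl$]{Cicho\'n's maximum with the splitting number above the bounding number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the splitting number can lie strictly between $\bb$ and $\nonm$ in Cicho\'n's maximum. That is, ZFC is consistent with
$\aleph_1<\addn<\covn<\bb<\spl<\nonm<\covm<\dd<\nonn<\cofn<2^{\aleph_0}$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background on Cicho\'n's maximum and the splitting number}

A set $x\subseteq\omega$ \emph{splits} an infinite $y\subseteq\omega$ if both $y\cap x$ and $y\setminus x$ are infinite.
\begin{itemize}
\item The \emph{splitting number} $\spl$ is the least size of a family such that every infinite set is split by one of its members.
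\item The \emph{reaping number} $\rr$ is the least size of a family of infinite sets that no single set splits simultaneously.
\end{itemize}
We write $\bb$ and $\dd$ for the bounding and dominating numbers, $\mathcal N$ and $\mathcal M$ for the null and meager ideals, and $\cc=2^{\aleph_0}$. ZFC proves $\spl\le\min\{\nonm,\dd,\nonn\}$, but it does not decide the order of $\spl$ and $\bb$ (see \cite{Bla}).

\emph{Cicho\'n's maximum} says that the ten independent entries of Cicho\'n's diagram, counting $\aleph_1$ and $\cc$, are all different. Goldstern, Kellner and Shelah \cite{GKS} forced it from large cardinals, which were removed in their joint work with Mej\'{\i}a \cite{GKMS}. Since then other invariants have been inserted. These include $\mathfrak m$, $\mathfrak p$ and $\mathfrak h$ \cite{GKMSa}, the evasion number \cite{Yam}, the invariants of the closed null ideal \cite{YamE}, constant evasion numbers \cite{CRS}, and invariants of idealized Miller null sets \cite{CGMY}.

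The splitting number was inserted in \cite{GKMSb}, where it takes any regular value between $\mathfrak p$ and $\bb$. The other side of $\bb$ was left open.

\begin{ques}\label{q:main}
Is Cicho\'n's maximum consistent with $\bb<\spl<\nonm$? In particular, is $\bb<\spl<\nonm<\covm$ consistent?
\end{ques}

The inequality $\bb<\spl$ was first forced by Shelah \cite{She}. Models with larger values are due to Fischer and Stepr\=ans \cite{FS} and to Brendle and Fischer \cite{BF}, the latter based on the matrix iterations of Blass and Shelah \cite{BS}. Dow and Shelah \cite{DS} forced $\mathfrak h<\bb<\spl$. These constructions add, cofinally often, a real unsplit by the \emph{whole} intermediate model, and they give $\spl=\nonm$. We know of no earlier model even of $\bb<\spl<\nonm$.

\subsection{Main results}

We answer Question \ref{q:main} positively, with arbitrary regular values and without large cardinals.

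\begin{thmA}[Theorem \ref{thm:fin}]
Assume GCH. Let $\aleph_1\le\theta_1\le\dots\le\theta_9$ be regular and let $\theta_\cc=\theta_\cc^{\aleph_0}\ge\theta_9$. Then some ccc poset forces the values in Figure \ref{fig}, together with $\rr=\theta_7$ and $\cc=\theta_\cc$.
\end{thmA}

\begin{figure}[ht]
\begin{tikzcd}[column sep=small,row sep=normal]
\covn=\theta_2\ar[rr]&&\nonm=\theta_5\ar[r]&\cdot\ar[r]&\cofn=\theta_9\\
&\bb=\theta_3\ar[ur]\ar[rr,bend right=18]&\spl=\theta_4\ar[u]\ar[r]&\dd=\theta_7\ar[u]&\\
\addn=\theta_1\ar[uu]\ar[r]&\cdot\ar[u]\ar[rr]&&\covm=\theta_6\ar[u]\ar[r]&\nonn=\theta_8\ar[uu]
\end{tikzcd}
\caption{The constellation of Theorem A. The dots are $\operatorname{add}(\mathcal M)$ and $\operatorname{cof}(\mathcal M)$.}\label{fig}
\end{figure}

To make $\spl$ smaller than $\nonm$, we add unsplit reals over \emph{small} models only. The difficulty is to do this while $\bb$ stays smaller still.

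Our starting point is Yamazoe's notion of \emph{closed} ultrafilter limit \cite{Yam}, a refinement of the limits of Goldstern, Mej\'{\i}a and Shelah \cite{GMS}. A closed limit remains in the linked set from which it was taken, so one can go on to take limits of limits. We turn this property into a requirement on the filter of a Mathias forcing. Limits are represented by Boolean retractions, collected in a \emph{limit system}, and a filter is \emph{closed} if sufficiently many limits of each of its members belong to it again. Every $F_\sigma$ filter is closed for all systems at once. For a single system we can build a closed \emph{ultrafilter}, as a limit of limits.

\begin{thmB}[Lemma \ref{lem:closed} and Main Lemma \ref{lem:main}]
Every limit system has a closed ultrafilter. The system extends through the Mathias forcing of this ultrafilter, restricted to any $\sigma$-closed elementary submodel that contains the ultrafilter, the system and all its maps.
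\end{thmB}

A system of height $\theta$ preserves an unbounded family of length $\theta$, and a suitable pair of them preserves a splitting family. We carry five systems along one iteration, with the ultrafilters closed for the lowest one only.

Several ingredients are borrowed. From \cite{Yam} we also take the ideas of placing the limit data in the submodel that defines an iterand and of running limit structures of different sizes on one iteration. Guardrails come from \cite{GMS}, and the use of Cohen subsets of an uncountable cardinal to obtain them comes from \cite{GKS}. A chain of Mathias ultrafilters that preserves unbounded reals was first built in \cite{BS}. What is new in Theorem B is that our chain can be restricted to a submodel, and that this can be repeated throughout a long iteration. The right side of the diagram is separated by the submodel method of \cite{GKMS}.

\subsection{Structure of the paper}

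Section \ref{sec:rel} fixes notation and states the preservation result that we quote. Section \ref{sec:lim} develops limit systems and proves Theorem B. Theorem A is proved in Section \ref{sec:sep}, and Section \ref{sec:q} lists some questions.

\section{Relational systems and preservation theory}\label{sec:rel}

Throughout, $B$ and $B'$ are complete ccc Boolean algebras, and posets are identified with their completions. A \emph{complete subalgebra} is closed under complements and arbitrary joins. A \emph{homomorphism} need only preserve the finite operations.

A sequence $A\in B^\omega$ is regarded as the name of a subset of $\omega$ with $\bv{n\in A}=A(n)$, and all names of reals are taken in this form. Boolean operations on $B^\omega$ are pointwise. For a homomorphism $r$ we write $rA$ for $r\circ A$. The Boolean value of a Borel statement is the same in every complete subalgebra containing the names involved.

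Let $\chi$ be large and regular. If $N\preccurlyeq H(\chi)$ is $\sigma$-closed and $B\in N$, then $B\cap N$ is a complete subalgebra of $B$ and $(B\cap N)^\omega=B^\omega\cap N$.

\begin{dfn}
A \emph{relational system} is a triple $\R=\langle X,Y,\sqsubset\rangle$, where $X$ is a Borel set of \emph{challenges}, $Y$ is a Borel set of \emph{responses}, and $\sqsubset\ \subseteq X\times Y$ is Borel. We say that $y$ \emph{meets} $x$ if $x\sqsubset y$.
\begin{itemize}
\item $\bb(\R)$ is the least size of a set of challenges not all met by one response.
\item $\dd(\R)$ is the least size of a set of responses that together meet every challenge.
\end{itemize}
\end{dfn}

\begin{dfn}
We use the following systems.
\begin{enumerate}
\item In $\R_1$, a challenge is some $x\in\omega^\omega$. A response is a slalom $\varphi$ such that, for some $k$, $|\varphi(n)|\le n^{k+1}$ for all $n$. It meets $x$ if $x(n)\in\varphi(n)$ for almost all $n$.
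\item In $\R_2$, a challenge is a sequence of clopen sets $C_n\subseteq2^\omega$ of measure at most $2^{-n}$. A response $z\in2^\omega$ meets it if $z\in C_n$ for only finitely many $n$.
\item $\R_3=\langle\omega^\omega,\omega^\omega,\le^*\rangle$.
\item In $\R_4$, a response $y\in[\omega]^\omega$ meets $x\subseteq\omega$ if $x$ does not split $y$.
\item In $\R_5$, a response is a map $f\colon2^{<\omega}\to2^{<\omega}$ with $s\subseteq f(s)$ for all $s$. It meets $x\in2^\omega$ if $f(s)\subseteq x$ for only finitely many $s$.
\end{enumerate}
\end{dfn}

It is well known (see \cite{BJ} and \cite[Section 2]{Yam}) that the pairs $(\bb(\R_i),\dd(\R_i))$ are, in order,
\[(\addn,\cofn),\quad(\covn,\nonn),\quad(\bb,\dd),\quad(\spl,\rr),\quad(\nonm,\covm).\]

\begin{dfn}[\cite{GKS}]
For a regular uncountable $\kappa$, the algebra $B$ satisfies $\LCU(\R,\kappa)$ if there are names $\langle\dot x_\alpha:\alpha<\kappa\rangle$ of challenges such that every name $\dot y$ of a response satisfies $\Vdash\dot x_\alpha\not\sqsubset\dot y$ for all sufficiently large $\alpha<\kappa$.
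\end{dfn}

This property implies $\Vdash\bb(\R)\le\kappa\le\dd(\R)$. The next fact summarizes the theory of good posets \cite{JS,Bre,Kam}.

\begin{fac}[see {\cite[Corollary 2.16]{Yam}}]\label{fac:good}
Let $\kappa$ be regular uncountable. Consider a finite support iteration of non-trivial ccc posets of length $\delta\ge\kappa$, and suppose one of the following.
\begin{itemize}
\item $i=1$, and each iterand has size $<\kappa$, is $\sigma$-centered, or is a subalgebra of random forcing.
\item $i=2$, and each iterand has size $<\kappa$ or is $\sigma$-centered.
\item $i=5$, and each iterand has size $<\kappa$.
\end{itemize}
Then the iteration adds a $\delta$-sequence of $\R_i$-challenges of which each response meets fewer than $\kappa$. By the ccc, $\LCU(\R_i,\kappa')$ follows for every regular $\kappa'\in[\kappa,\delta]$.
\end{fac}

\section{Limit systems and closedness}\label{sec:lim}

In this section $\lambda$ is a fixed infinite cardinal and $\theta$ is regular uncountable.

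\subsection{General theory}

\begin{dfn}\label{dfn:system}
A \emph{limit system of height $\theta$} on $B$ consists of the following.
\begin{itemize}
\item An increasing sequence $\langle B_\alpha:\alpha<\theta\rangle$ of complete subalgebras with union $B$.
\item An index set $H$, with ordinals $\gamma(h)<\beta(h)<\theta$ for each $h\in H$.
\item Homomorphisms $r_h\colon B_{\beta(h)}\to B_{\gamma(h)}$ that fix $B_{\gamma(h)}$ pointwise.
\end{itemize}
Put $H_{\alpha,\beta}=\{h\in H:\alpha\le\gamma(h)\text{ and }\beta(h)=\beta\}$. We require that, for all $\alpha<\beta<\theta$ and all nonzero $b\in B_\beta$, the set
\[Z(\alpha,\beta,b)=\{h\in H_{\alpha,\beta}:r_h(b)>0\}\]
has size at least $\lambda$.

The system \emph{annihilates} $\langle x_\alpha:\alpha<\theta\rangle$ if, for each $\alpha$, we have $x_\alpha\in B_{\alpha+1}^\omega$ and the sequence $r_hx_\alpha$ is eventually $0$ for every $h\in H_{\alpha,\alpha+1}$.

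Suppose $B$ is a complete subalgebra of $B'$. A system on $B'$ with the same indices \emph{extends} the given one if $B_\alpha\subseteq B'_\alpha$ and $r_h\subseteq r'_h$ for all $\alpha$ and $h$.
\end{dfn}

In the $B_{\gamma(h)}$-extension, $r_h$ determines an ultrafilter on the quotient of $B_{\beta(h)}$, and $r_hA$ is the limit of $A$ along that ultrafilter. An extension of a system annihilates every sequence that the original annihilates.

\begin{lem}\label{lem:gaps}
Suppose that a limit system on $B$ annihilates a sequence $\langle x_\alpha:\alpha<\theta\rangle$ of names of infinite sets. Then $B$ satisfies $\LCU(\R_3,\theta)$. If a second system of height $\theta$ annihilates the complements of the $x_\alpha$, then $B$ also satisfies $\LCU(\R_4,\theta)$.
\end{lem}

\begin{proof}
Let $\dot f$ be a $B_\alpha$-name of a member of $\omega^\omega$. We claim that
\begin{equation}\label{eq:gaps}
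\Vdash x_\alpha\cap[n,\dot f(n)]=\emptyset\text{ for infinitely many }n.
\end{equation}
Otherwise, for some $n_0$, the value $b=\bv{\forall n\ge n_0\ (x_\alpha\cap[n,\dot f(n)]\ne\emptyset)}$ is a nonzero element of $B_{\alpha+1}$. Choose $h\in Z(\alpha,\alpha+1,b)$, and then $n\ge n_0$ with $r_h(x_\alpha(k))=0$ for all $k\ge n$. Take a nonzero $a\le r_h(b)$ in $B_\alpha$ that forces $\dot f(n)=l$ for some $l$. Then $a\wedge b\le\bigvee_{n\le k\le l}x_\alpha(k)$. This join is finite, so $a=r_h(a\wedge b)=0$, a contradiction.

Each name of a real is a $B_\alpha$-name for all large $\alpha$. By \eqref{eq:gaps}, the functions $n\mapsto\min(x_\alpha\setminus n)$ therefore witness $\LCU(\R_3,\theta)$. For a name $\dot y$ of an infinite set, apply \eqref{eq:gaps} to $\dot f(n)=\min(\dot y\setminus n)$. This shows that $\dot y\setminus x_\alpha$ is forced to be infinite for all large $\alpha$. The second system gives the same for $\dot y\cap x_\alpha$.
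\end{proof}

All our systems are produced by the next lemma. The maximality argument in its proof is a standard variant of Sikorski's extension theorem.

\begin{lem}\label{lem:gen}
Let $H$, $\gamma(h)$ and $\beta(h)$ be as in Definition \ref{dfn:system}. Let $\langle P_\alpha:\alpha<\theta\rangle$ be an increasing sequence of subsets of $B'$ with dense union, each containing $0$ and $1$ and closed under $\wedge$. Suppose that relations $\rho_h\subseteq P_{\beta(h)}\times P_{\gamma(h)}$ satisfy the following.
\begin{enumerate}
\item[(i)] If $(p,q),(p',q')\in\rho_h$, then $(p\wedge p',q\wedge q')\in\rho_h$.
\item[(ii)] $(q,q)\in\rho_h$ for all $q\in P_{\gamma(h)}$.
\item[(iii)] If $(0,q)\in\rho_h$, then $q=0$.
\item[(iv)] If $\alpha<\beta$ and $0<p\in P_\beta$, then for at least $\lambda$ many $h\in H_{\alpha,\beta}$ there is $q>0$ with $(p,q)\in\rho_h$.
\end{enumerate}
Let $B'_\alpha$ be the set of joins of subsets of $P_\alpha$. Then there are maps $r'_h$ that form a limit system with the $B'_\alpha$ and satisfy $q\le r'_h(p)$ whenever $(p,q)\in\rho_h$.

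Moreover, this system extends any system on a complete subalgebra $B$ that has the same indices and satisfies $B_\alpha\subseteq P_\alpha$ and $r_h\subseteq\rho_h$.
\end{lem}

\begin{proof}
Call a nonzero $q\in P_\alpha$ an \emph{$\alpha$-reduction} of $p$ if every nonzero $q'\le q$ in $P_\alpha$ is compatible with $p$. If $(p,q)\in\rho_h$ and $q>0$, then $q$ is a $\gamma(h)$-reduction of $p$. Indeed, for such a $q'$ we have $(p\wedge q',q')\in\rho_h$ by (i) and (ii), so $p\wedge q'>0$ by (iii). For $\alpha\le\gamma$, an $\alpha$-reduction of a $\gamma$-reduction of $p$ is an $\alpha$-reduction of $p$. By (iv) and induction on $\beta$, every nonzero $p\in P_\beta$ thus has an $\alpha$-reduction for every $\alpha$.

The set $B'_\alpha$ is closed under joins. To see that it is closed under complements, take $x\in B'_\alpha$ and put $y=\bigvee\{q\in P_\alpha:q\wedge x=0\}$. Suppose $y\ne\neg x$. Choose a nonzero $p\in\bigcup_\beta P_\beta$ disjoint from $x\vee y$, and an $\alpha$-reduction $q$ of $p$. Since $q$ is compatible with $p$, we have $q\not\le y$. So $q$ is compatible with some $q_1\le x$ in $P_\alpha$. Then $q\wedge q_1$ is compatible with $p$, which is absurd. Hence $B'_\alpha$ is a complete subalgebra. By the ccc, $B'=\bigcup_\alpha B'_\alpha$.

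Fix $h$ and define $\ell\colon B'_{\beta(h)}\to B'_{\gamma(h)}$ by
\[\ell(x)=\bigvee\{q:(p,q)\in\rho_h\text{ for some }p\le x\}.\]
By (i) and (iii), $\ell$ preserves $\wedge$ and $0$. By (ii), $\ell(x)\ge x$ for $x\in B'_{\gamma(h)}$. The maps preserving $\wedge$ and $0$ are closed under pointwise joins of chains, so there is a maximal such map $r\ge\ell$.

Suppose that $a=\neg(r(x)\vee r(\neg x))$ is nonzero for some $x$. Consider
\[y\longmapsto(\neg a\wedge r(y))\vee(a\wedge r(\neg x\vee y)).\]
This map preserves $\wedge$ and $0$, dominates $r$, and is strictly larger at $x$. This contradicts maximality, so $r$ is a homomorphism. Put $r'_h=r$.

If two homomorphisms satisfy $r\ge r^0$ on a subalgebra, then they agree on it, as one sees by taking complements. Hence $r'_h$ fixes $B'_{\gamma(h)}$, and the last assertion of the lemma holds. The requirement on the sets $Z(\alpha,\beta,b)$ follows from (iv).
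\end{proof}

\begin{lem}\label{lem:cohen}
Let $\lambda\le\theta\le\kappa$ and $\varepsilon<2$. Let $c\colon\kappa\times\omega\to2$ be the generic function of the Cohen forcing $\operatorname{Fn}(\kappa\times\omega,2)$, and let $x^\varepsilon_\alpha$ name $\{n:c(\alpha,n)=\varepsilon\}$. Then this forcing carries a limit system of height $\theta$, with $|H|=\theta$, that annihilates $\langle x^\varepsilon_\alpha:\alpha<\theta\rangle$.
\end{lem}

\begin{proof}
Let $P_\alpha$ consist of $0$ and the conditions whose domain is disjoint from $[\alpha,\theta)\times\omega$. The indices are the tuples $h=(\gamma,\beta,z,\iota)$ with $\gamma<\beta<\theta$ and $\iota<\lambda$, where $z\colon[\gamma,\beta)\times\omega\to2$ takes the value $\varepsilon$ only finitely often. Let $\rho_h$ consist of $(0,0)$ and the pairs $(p,p\setminus z)$, where $p\in P_\beta$ agrees with $z$ on their common domain.

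Conditions (i)--(iii) are immediate. For (iv), take $\gamma=\alpha$, any $z$ that agrees with $p$, and any $\iota$. Finally, let $\gamma=\alpha$ and $\beta=\alpha+1$. For almost all $n$ we have $z(\alpha,n)\ne\varepsilon$, hence $(\neg x^\varepsilon_\alpha(n),1)\in\rho_h$ and $r_h(x^\varepsilon_\alpha(n))=0$.
\end{proof}

\begin{lem}\label{lem:limit}
Suppose that $\bigcup_{\xi<\delta}B(\xi)$ is dense in $B'$, where the $B(\xi)$ form an increasing chain of complete subalgebras. If the $B(\xi)$ carry limit systems, each extending the earlier ones, then some limit system on $B'$ extends them all.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:gen} with $P_\alpha=\bigcup_\xi B(\xi)_\alpha$ and with $\rho_h$ the union of the maps of index $h$.
\end{proof}

\subsection{Guardrails and small posets}

\begin{dfn}
A \emph{guardrail} for a limit system is a function $g\colon H\to\lambda$ that takes every value at least $\lambda$ times on each set $Z(\alpha,\beta,b)$ with $b>0$.
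\end{dfn}

\begin{lem}\label{lem:small}
Suppose that a limit system of height $\theta$ on $B$ has a guardrail. Let $\dot Q$ be a ccc poset that is forced to be enumerated by $\nu$ many names, where $\nu\le\lambda$ and $\nu<\theta$. Then the system extends to $B'=B*\dot Q$.
\end{lem}

\begin{proof}
Let $E\subseteq B'$ consist of $1$ and all finite meets of the values $\bv{\dot q\in\dot G}$, for $\dot q$ among the given names. Then $|E|\le\lambda$ and $|E|<\theta$, and the elements $b\wedge e$ with $b\in B$ and $e\in E$ are dense. Composing with a surjection, we regard the guardrail $g$ as a map onto $E$.

Let $\pi(e)$ be the least element of $B$ above $e$. For $b\in B$ we have $b\wedge e=0$ iff $b\wedge\pi(e)=0$. Choose $\delta<\theta$ with $\pi[E]\subseteq B_\delta$. Put $P_\alpha=B_\alpha$ for $\alpha<\delta$, and $P_\alpha=\{b\wedge e:b\in B_\alpha,\ e\in E\}$ for $\alpha\ge\delta$. With $b$ ranging over $B_{\beta(h)}$, let $\rho_h$ consist of the pairs
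\[
\begin{array}{lll}
(b,\ r_h(b))&&\text{if }\beta(h)<\delta,\\
(b\wedge e,\ r_h(b)\wedge e)&\text{for }e\in E,&\text{if }\delta\le\gamma(h),\\
(b\wedge e,\ r_h(b\wedge\pi(e)))&\text{for }e\in\{1,g(h)\},&\text{if }\gamma(h)<\delta\le\beta(h).
\end{array}
\]
Conditions (i) and (ii) of Lemma \ref{lem:gen} are clear. For (iii), note that $b\wedge e=0$ implies $r_h(b\wedge\pi(e))=0$. In the second line $r_h$ fixes $\pi(e)$, so this gives $r_h(b)\wedge e=0$.

Condition (iv) is inherited when $\beta<\delta$. For $\beta\ge\delta$, let $p=b\wedge e>0$ and put $b'=b\wedge\pi(e)$, a nonzero element of $B_\beta$. If $\beta>\delta$, every $h\in Z(\max\{\alpha,\delta\},\beta,b')$ works. If $\beta=\delta$, every $h\in Z(\alpha,\beta,b')$ with $g(h)=e$ works. In both cases there are at least $\lambda$ such $h$.
\end{proof}

\subsection{Closed filters}

Filters on $\omega$ are assumed to be proper and to contain the cofinite sets. The Mathias forcing $\mathbb M(F)$ consists of the pairs $(s,A)\in2^{<\omega}\times F$. Here $(t,C)\le(s,A)$ if $t\supseteq s$, $C\subseteq A$, and $A$ contains every $n\in[|s|,|t|)$ with $t(n)=1$. This poset is $\sigma$-centered and adds an infinite set almost contained in every member of $F$.

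\begin{dfn}\label{dfn:closed}
Fix a limit system on $B$. Let $M$ be a complete subalgebra of $B$, and let $\dot F$ be an $M$-name of a filter. Write $M_\beta=M\cap B_\beta$, and $u(A)=\bv{A\in\dot F}$ for $A\in M^\omega$. The pair $(M,\dot F)$ is \emph{closed} if the following hold.
\begin{enumerate}
\item[(C1)] $r_h[M_{\beta(h)}]\subseteq M$ for all $h\in H$.
\item[(C2)] $u(A)\in B_\beta$ for all $\beta<\theta$ and $A\in M_\beta^\omega$.
\item[(C3)] Let $\alpha<\beta$, let $A\in M_\beta^\omega$ with $u(A)=1$, and let $0<b\in B_\beta$. Then $r_h(b)\wedge u(r_hA)>0$ for at least $\lambda$ many $h\in H_{\alpha,\beta}$.
\end{enumerate}
\end{dfn}

Note that the element $b$ in (C3) need not belong to $M$.

\begin{lem}\label{lem:closed}
If $(M,\dot F)$ is closed, then the system extends to $B'=B*\mathbb M(\dot F)$, where $\mathbb M(\dot F)$ is computed in the $M$-extension.
\end{lem}

\begin{proof}
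For $s\in2^{<\omega}$ and $A\in M^\omega$, let $[s,A]\in B'$ be the value of the statement that $A\in\dot F$ and $(s,A)$ is in the generic filter. For $b\in B$ we have
\begin{equation}\label{eq:zero}
b\wedge[s,A]=0\iff b\wedge u(A)=0.
\end{equation}
If $s$ and $t$ are incomparable, then $[s,A]\wedge[t,C]=0$. If $s\subseteq t$, then
\begin{equation}\label{eq:meet}
[s,A]\wedge[t,C]=[t,A\wedge C]\wedge\bigwedge\{A(n):|s|\le n<|t|,\ t(n)=1\}.
\end{equation}

Put $P_\beta=\{b\wedge[s,A]:b\in B_\beta,\ s\in2^{<\omega},\ A\in M_\beta^\omega\}$. These sets are closed under $\wedge$ by \eqref{eq:meet}, and their union is dense. Every member of $P_\beta$ has a representation with $u(A)=1$. To obtain it, replace $b$ by $b\wedge u(A)$ and each $A(n)$ by $A(n)\vee\neg u(A)$; by (C2) these elements stay in $B_\beta$ and $M_\beta$, respectively.

Let $\rho_h$ consist of the pairs
\[\bigl(b\wedge[s,A],\ r_h(b)\wedge[s,r_hA]\bigr)\qquad\text{with }b\in B_{\beta(h)},\ A\in M_{\beta(h)}^\omega,\ u(A)=1.\]
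By (C1), the second coordinate lies in $P_{\gamma(h)}$. We check the conditions of Lemma \ref{lem:gen}.
\begin{enumerate}
\item[(i)] Apply \eqref{eq:meet} in both coordinates. The meet of the $A(n)$ is finite, so $r_h$ preserves it.
\item[(ii)] Represent $q\in P_{\gamma(h)}$ with $u(A)=1$. Then $r_h$ fixes both $b$ and $A$.
\item[(iii)] If $b\wedge[s,A]=0$ and $u(A)=1$, then $b=0$ by \eqref{eq:zero}.
\item[(iv)] This is (C3) combined with \eqref{eq:zero}.
\end{enumerate}
Taking $s=\emptyset$ and $A$ constantly $1$ shows that $r_h\subseteq\rho_h$.
\end{proof}

\subsection{Concrete closed filters}

The first example rests on the compactness argument behind the closed limits in \cite{Yam}, which goes back to Miller \cite{Mil}.

\begin{lem}\label{lem:fsigma}
Let $F$ be an $F_\sigma$ filter coded in the ground model. If $M$ satisfies (C1), then $M$ together with the reinterpretation of $F$ in the $M$-extension is closed.
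\end{lem}

\begin{proof}
Condition (C2) holds because $F$ is Borel. For (C3), write $F=\bigcup_kK_k$ with each $K_k\subseteq2^\omega$ closed, and choose $k$ such that $b'=b\wedge\bv{A\in K_k}>0$. Let $h\in Z(\alpha,\beta,b')$.

If $s\in2^{<\omega}$ has no extension in $K_k$, then $b'\wedge\bv{s\subseteq A}=0$. The value $\bv{s\subseteq A}$ is a finite Boolean combination of the $A(n)$, so $r_h(b')\wedge\bv{s\subseteq r_hA}=0$. As $K_k$ is closed, it follows that
\[0<r_h(b')\le r_h(b)\wedge\bv{r_hA\in K_k}\le r_h(b)\wedge u(r_hA).\qedhere\]
\end{proof}

Call $u\colon B^\omega\to B$ an \emph{ultrafilter name} if it is a homomorphism that sends each constant sequence $\bar b$ to $b$ and each eventually zero sequence to $0$. If $b=\bv{A=A'}$, then $\bar b\wedge A=\bar b\wedge A'$, and so $b\wedge u(A)=b\wedge u(A')$. Therefore $\bv{A\in\dot U}=u(A)$ defines a name $\dot U$ of a non-principal ultrafilter. Every name of a non-principal ultrafilter arises in this way.

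\begin{mainlem}\label{lem:main}
For every limit system on $B$ there is an ultrafilter name $u$ with the following property. Let $N\preccurlyeq H(\chi)$ be $\sigma$-closed, with $H\subseteq N$, and suppose that $B$, the system and $u$ are elements of $N$. Put $M=B\cap N$. Then $u{\restriction}M^\omega$ defines an $M$-name $\dot U$ of an ultrafilter, and $(M,\dot U)$ is closed.
\end{mainlem}

\begin{proof}
We define an increasing sequence of ultrafilter names $u_\beta\colon B_\beta^\omega\to B_\beta$. Let $u_0$ be arbitrary, and suppose that $\beta>0$.

In the extension by a $B_\beta$-generic filter $G$, consider the sets
\begin{equation}\label{eq:base}
\{h\in H_{\alpha,\beta}\setminus S:r_h(b)\in G\},
\end{equation}
where $\alpha<\beta$, $b\in G$, and $S\subseteq H$ is a ground model set of size $<\lambda$. This family is downward directed.

Its members are non-empty, by the following density argument. Given $0<b'\le b$, choose $h\in Z(\alpha,\beta,b')\setminus S$. The element $b'\wedge r_h(b')$ is nonzero, because $r_h$ sends it to $r_h(b')$. It forces $r_h(b)\in G$.

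Let $\dot W$ be a $B_\beta$-name of an ultrafilter on $H_{0,\beta}$ containing all the sets \eqref{eq:base}. Define
\begin{equation}\label{eq:u}
u_\beta(A)=\bv{\{h\in H_{0,\beta}:u_{\gamma(h)}(r_hA)\in\dot G\}\in\dot W}.
\end{equation}
Each map $A\mapsto u_{\gamma(h)}(r_hA)$ is a homomorphism that vanishes on eventually zero sequences. Hence the same is true of $u_\beta$. For a constant sequence we have $u_{\gamma(h)}(r_h\bar b)=r_h(b)$. So \eqref{eq:base} gives $u_\beta(\bar b)\ge b$, and equality follows by applying this to $\neg b$.

Now let $\alpha<\beta$ and $A\in B_\alpha^\omega$. Then $u_{\gamma(h)}(r_hA)=u_\alpha(A)$ for all $h\in H_{\alpha,\beta}$, and this set of indices is forced to be in $\dot W$. Thus $u_\beta$ extends $u_\alpha$, and the recursion is complete.

Since $\theta$ is regular uncountable, $u=\bigcup_\beta u_\beta$ is an ultrafilter name defined on all of $B^\omega$. Let $N$ and $M$ be as in the statement. By elementarity and $\sigma$-closure, $u[M^\omega]\subseteq M$ and (C1) holds. Condition (C2) holds by construction.

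For (C3), let $\alpha<\beta$, let $A\in B_\beta^\omega$ with $u(A)=1$, and let $0<b\in B_\beta$. Put
\[S=\{h\in H_{\alpha,\beta}:r_h(b)\wedge u(r_hA)>0\}.\]
By \eqref{eq:base} and \eqref{eq:u}, $b$ forces that $\dot W$-almost all $h$ lie in $H_{\alpha,\beta}$ and satisfy $r_h(b)\wedge u(r_hA)\in\dot G$. So $b$ forces $S\in\dot W$. But $\dot W$ is forced to contain no ground model set of size $<\lambda$. Hence $|S|\ge\lambda$.
\end{proof}

Together with Lemma \ref{lem:closed}, this proves Theorem B.

\section{Separation}\label{sec:sep}

\subsection{Separation of the left side}

We first work under the following hypotheses, which are forced in Subsection \ref{ss:gch}.

\begin{ass}\label{ass}
The cardinal $\kappa_0$ is regular uncountable, $\kappa_n=\kappa_0^{+n}$ for $n\le9$, and $\lambda=\kappa_5$. Moreover:
\begin{enumerate}
\item $\kappa_n^{\aleph_0}=\kappa_n$ for all $n\le9$, and $\kappa_9^{\kappa_7}=\kappa_9$.
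\item For every family of at most $\kappa_8$ subsets of $\kappa_7$, each of size at least $\lambda$, some $g\colon\kappa_7\to\lambda$ takes every value at least $\lambda$ times on each member of the family.
\end{enumerate}
\end{ass}

By (2), a limit system has a guardrail whenever $|B|\le\kappa_8$ and $\theta,|H|\le\kappa_7$.

To increase $\nonm$ we use the following filter on the countable set $2^{<\omega}$:
\[F^*=\{A\subseteq2^{<\omega}:\text{for some }k,\ 2^{<\omega}\setminus A\text{ contains no antichain of size }k\}.\]
It is $F_\sigma$, it contains the complement of every branch, and each of its members contains infinitely many extensions of every node. So the generic set $m$ of $\mathbb M(F^*)$ contains an extension $f(s)$ of every node $s$, but only finitely many initial segments of any old $x\in2^\omega$. Thus $f$ is an $\R_5$-response that meets all old challenges.

Put $(n_1,\dots,n_5)=(1,3,5,6,8)$.

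\begin{con}\label{con}
We define a finite support iteration of length $\kappa_9$, and write $B(\xi)$ for the completion of its $\xi$-th stage. The first $\kappa_7$ iterands are Cohen forcing. By Lemma \ref{lem:cohen}, $B(\kappa_7)$ carries five limit systems, each with an index set whose size is its height.
\begin{itemize}
\item The \emph{lower} system has height $\lambda$ and annihilates $\langle x^1_\alpha:\alpha<\lambda\rangle$.
\item For $\theta\in\{\kappa_6,\kappa_7\}$ and $\varepsilon<2$, an \emph{upper} system of height $\theta$ annihilates $\langle x^\varepsilon_\alpha:\alpha<\theta\rangle$.
\end{itemize}
We extend all five along the iteration.

At stage $\xi\in[\kappa_7,\kappa_9)$, a bookkeeping function provides $i\in\{1,\dots,5\}$ and a set $\mathcal X_\xi$ of at most $\kappa_{n_i-1}$ many $B(\xi)$-names of reals. By Assumption \ref{ass}(1), we can arrange that every such set of $B(\kappa_9)$-names is treated with the corresponding $i$.

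Let $u$ be given by Main Lemma \ref{lem:main} for the lower system on $B(\xi)$. Choose a $\sigma$-closed $N_\xi\preccurlyeq H(\chi)$ of size $\kappa_{n_i-1}$ such that $\kappa_{n_i-1}\cup\mathcal X_\xi\subseteq N_\xi$ and such that $B(\xi)$, $u$ and the five systems belong to $N_\xi$. Put $M_\xi=B(\xi)\cap N_\xi$. The next iterand is the following poset, computed in the $M_\xi$-extension.
\[
\begin{array}{c|l|c|c|c}
i&\text{iterand}&|N_\xi|&\text{lower system}&\text{upper systems}\\\hline
1&\text{localization forcing}&\kappa_0&\text{small}&\text{small}\\
2&\text{random forcing}&\kappa_2&\text{small}&\text{small}\\
3&\text{Hechler forcing}&\kappa_4&\text{small}&\text{small}\\
4&\mathbb M(\dot U)\text{, with $\dot U$ given by }u&\kappa_5&\text{closed}&\text{small}\\
5&\mathbb M(F^*)&\kappa_7&\text{closed}&\text{closed}
\end{array}
\]
\end{con}

We verify that the construction can be carried out. Each iterand is $\sigma$-linked and is enumerated by $|N_\xi|$ many names. Hence all stages are ccc, and $|B(\xi)|\le\kappa_8$ for $\xi<\kappa_9$.

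\emph{Successor step.} For an entry marked ``small'', $|N_\xi|$ is at most $\lambda$ and is below the height of the system. The system has a guardrail, so Lemma \ref{lem:small} extends it.

For an entry marked ``closed'', the index set of the system belongs to $N_\xi$ and has size at most $\kappa_{n_i-1}$. It is therefore a subset of $N_\xi$, which gives (C1). The filter is closed by Main Lemma \ref{lem:main} if $i=4$, and by Lemma \ref{lem:fsigma} if $i=5$. So Lemma \ref{lem:closed} extends the system.

\emph{Limit step.} Apply Lemma \ref{lem:limit} to each system. This includes the final stage $\kappa_9$.

\begin{thm}\label{thm:pre}
The algebra $B(\kappa_9)$ forces $\bb(\R_i)\ge\kappa_{n_i}$ for $i=1,\dots,5$. It satisfies $\LCU(\R_i,\kappa)$ for the following values of $\kappa$:
\[
\begin{array}{c|ccccc}
i&1&2&3&4&5\\\hline
\kappa&\kappa_1,\kappa_2&\kappa_3,\kappa_4&\kappa_5,\kappa_7&\kappa_6,\kappa_7&\kappa_8,\kappa_9
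\end{array}
\]
\end{thm}

\begin{proof}
A stage of type $i$ adds an $\R_i$-response that meets all challenges of the $M_\xi$-extension, in particular those named in $\mathcal X_\xi$. For $i=4$ this is because $\dot U$ is an ultrafilter of that extension. The bookkeeping now gives $\bb(\R_i)\ge\kappa_{n_i}$.

Iterands of type $1$ have size $<\kappa_1$. Those of type $2$ are subalgebras of random forcing of size $<\kappa_3$. All others are $\sigma$-centered and have size $<\kappa_8$. So Fact \ref{fac:good} gives the columns $i=1,2,5$.

The five systems extend to $B(\kappa_9)$ and still annihilate their sequences. Lemma \ref{lem:gaps} gives the columns $i=3,4$.
\end{proof}

\subsection{Separation of the right side}

The next lemma is the submodel method of \cite{GKMS}. Assumption \ref{ass}(2) contradicts GCH, so we include a proof in which the closure of the models is replaced by a covering property.

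\begin{lem}\label{lem:sub}
Suppose that Assumption \ref{ass}(1) holds and that $B$ forces $\cc\ge\kappa_0$. Let $\nu_1,\dots,\nu_9$ be regular uncountable cardinals with $\nu_n\le\theta_\cc=\theta_\cc^{\aleph_0}<\kappa_0$. Then $B$ has a complete subalgebra $B^*$ of size at most $\theta_\cc$ that forces $\cc=\theta_\cc$ and satisfies the following, for every relational system $\R$ and $1\le n\le9$.
\begin{enumerate}
\item[(a)] If $B$ satisfies $\LCU(\R,\kappa_n)$, then $B^*$ satisfies $\LCU(\R,\nu_n)$.
\item[(b)] If $B$ forces $\bb(\R)\ge\kappa_n$, then $B^*$ forces $\bb(\R)\ge\min_{k\ge n}\nu_k$ and $\dd(\R)\le\max_{k\ge n}\nu_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a well-order $\lhd$ of $H(\chi)$. All models below are $\sigma$-closed elementary submodels of $(H(\chi),\in,\lhd)$ containing $B$ and $\kappa_0$. An intersection of such models is again such a model.

For $n=9,8,\dots,1$, in this order, choose an increasing chain $\langle N_{n,\alpha}:\alpha<\nu_n\rangle$ with these properties.
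\begin{enumerate}
\item $|N_{n,\alpha}|=\kappa_{n-1}$ and $\kappa_{n-1}\subseteq N_{n,\alpha}$.
\item The chains with index $>n$, and all $N_{n,\beta}$ with $\beta<\alpha$, are elements of $N_{n,\alpha}$.
\item For $j<n-1$, each subset of $N_{n,\alpha}$ of size $\le\kappa_j$ is contained in an element of $N_{n,\alpha}$ of size $\le\kappa_j$.
\end{enumerate}
To obtain (3), let $N_{n,\alpha}$ be the union of an increasing $\in$-chain, of length $\kappa_{n-1}$, of models of size $\kappa_{n-1}$. A subset of size $\le\kappa_j$ is contained in one member $K$ of that chain. Since $\kappa_{n-1}$ is a finite successor of $\kappa_j$, the order $([K]^{\le\kappa_j},\subseteq)$ has a cofinal subset of size $\kappa_{n-1}$. One such set is an element of $N_{n,\alpha}$, and hence a subset of it.

Put $N_n=\bigcup_\alpha N_{n,\alpha}$. Let $N_0\supseteq\theta_\cc$ be a model of size $\theta_\cc$ that has all nine chains as elements. Note that
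\begin{equation}\label{eq:member}
N_{k,\alpha}\in N_j\qquad\text{whenever }1\le k,\ j\le k\text{ and }\alpha<\nu_k.
\end{equation}
Let $N=\bigcap_{j\le9}N_j$ and $B^*=B\cap N$. The $B^*$-names of reals are exactly the $B$-names of reals in $N$. There are at most $\theta_\cc$ of them. Also, $N$ contains a $\kappa_0$-sequence of names of distinct reals, and $\theta_\cc\subseteq N$. So $B^*$ forces $\cc=\theta_\cc$.

(a) The ordinals $\delta_\alpha=\sup(\kappa_n\cap N_{n,\alpha})$, for $\alpha<\nu_n$, are strictly increasing and below $\kappa_n$. They lie in $N_j$ for $j\le n$ by \eqref{eq:member}, and for $j>n$ because $\kappa_n\subseteq N_j$. So they form a cofinal subset of $\kappa_n\cap N$.

Take a witness $\langle\dot x_\delta:\delta<\kappa_n\rangle\in N$ of $\LCU(\R,\kappa_n)$. For each name $\dot y\in N$ of a response, elementarity gives a suitable bound in $\kappa_n\cap N$. Hence $\langle\dot x_{\delta_\alpha}:\alpha<\nu_n\rangle$ witnesses $\LCU(\R,\nu_n)$ for $B^*$.

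(b) For $\eta\in\prod_{k=n}^9\nu_k$, put $X_\eta=\bigcap_{k=n}^9N_{k,\eta(k)}$. We claim that $X_\eta$ is contained in an element of $N$ of size $\le\kappa_{n-1}$.

Let $Y_n=N_{n,\eta(n)}$. For $k>n$, let $Y_k$ be the $\lhd$-least element of $N_{k,\eta(k)}$ that has size $\le\kappa_{n-1}$ and contains $Y_{k-1}\cap N_{k,\eta(k)}$. It exists by (3). We show by induction on $k$ that $Y_k\in N_j$ for all $j\le k$. For $k=n$ this is \eqref{eq:member}. For $k>n$ we have $Y_k\in N_k$ by choice. If $j<k$, then $Y_k$ is definable from $Y_{k-1}$, $N_{k,\eta(k)}$ and $\kappa_{n-1}$, all of which lie in $N_j$. Thus $X_\eta\subseteq Y_9\in N$, proving the claim.

Since $B$ forces $\bb(\R)\ge\kappa_n$, elementarity gives a name $\dot y_\eta\in N$ of a response that is forced to meet every challenge named in $X_\eta$. Any set of fewer than $\min_{k\ge n}\nu_k$ elements of $N$ is contained in a single $X_\eta$. By the ccc, this gives the bound on $\bb(\R)$. The $\dot y_\eta$ together meet all challenges of the $B^*$-extension, and there are at most $\max_{k\ge n}\nu_k$ of them. This gives the bound on $\dd(\R)$.
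\end{proof}

\subsection{Recovery of GCH}\label{ss:gch}

The algebra $B^*$ is so small that it already belongs to the model over which Assumption \ref{ass} is forced. This yields Theorem A.

\begin{thm}\label{thm:fin}
Assume GCH. Let $\aleph_1\le\theta_1\le\dots\le\theta_9$ be regular and let $\theta_\cc=\theta_\cc^{\aleph_0}\ge\theta_9$. Then some ccc poset forces
\begin{gather*}
\addn=\theta_1,\quad\covn=\theta_2,\quad\bb=\theta_3,\quad\spl=\theta_4,\quad\nonm=\theta_5,\\
\covm=\theta_6,\quad\dd=\rr=\theta_7,\quad\nonn=\theta_8,\quad\cofn=\theta_9,\quad\cc=\theta_\cc.
\end{gather*}
\end{thm}

\begin{proof}
Put $\kappa_0=\theta_\cc^+$, and define $\kappa_n$ and $\lambda$ as in Assumption \ref{ass}. Let $V_1$ be the extension of $V$ by the poset of partial functions from $\kappa_9$ to $\lambda$ of size $<\lambda$. This poset is ${<}\lambda$-closed, is $\lambda^+$-cc and has size $\kappa_9$. So it preserves cofinalities, and Assumption \ref{ass}(1) holds in $V_1$.

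A family as in Assumption \ref{ass}(2) is coded by a subset of $\kappa_8$. It therefore belongs to the extension by the first $\xi$ coordinates, for some $\xi<\kappa_9$. The next $\kappa_7$ coordinates give a function $g\colon\kappa_7\to\lambda$ that is generic over this extension. By density, $g$ maps every set of size $\lambda$ from that extension onto $\lambda$. Each member of the family contains $\lambda$ disjoint such sets, so $g$ is as required.

Work in $V_1$, and apply Lemma \ref{lem:sub} to $B(\kappa_9)$ with
\[(\nu_1,\dots,\nu_9)=(\theta_1,\theta_9,\theta_2,\theta_8,\theta_3,\theta_4,\theta_7,\theta_5,\theta_6).\]
For $i=1,\dots,5$, the minimum and maximum of $\{\nu_k:k\ge n_i\}$ are
\[(\theta_1,\theta_9),\quad(\theta_2,\theta_8),\quad(\theta_3,\theta_7),\quad(\theta_4,\theta_7),\quad(\theta_5,\theta_6).\]
By Theorem \ref{thm:pre} and part (b) of the lemma, $B^*$ forces $\bb(\R_i)$ to be at least the first entry of the $i$-th pair, and $\dd(\R_i)$ to be at most the second. These two entries are the $\nu_n$ that correspond to the two cardinals $\kappa_n$ in column $i$ of Theorem \ref{thm:pre}. So part (a) gives the reverse inequalities. Thus $B^*$ forces the required values over $V_1$.

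Finally, $|B^*|\le\theta_\cc<\lambda$, and $V_1$ has no new sequences of length $<\lambda$. So an isomorphic copy of $B^*$ belongs to $V$ and is ccc there, and all its nice names for subsets of $\theta_\cc$ are in $V$. If $G$ is generic for this copy over $V_1$, then $V[G]$ and $V_1[G]$ have the same cardinals and the same subsets of $\theta_\cc=\cc$. Hence they give the same values to all the invariants above, and the copy forces these values over $V$.
\end{proof}

\section{Questions}\label{sec:q}

In our model the reaping number does not receive a value of its own, because the same upper systems bound both $\dd$ and $\rr$ from below.

\begin{que}
Is the constellation of Theorem A consistent with $\dd\ne\rr$?
\end{que}

Random forcing enters Construction \ref{con} only as a small poset, which is why we get $\covn\le\bb$.

\begin{que}
Can the order of Cicho\'n's maximum from \cite{KST}, in which $\bb<\covn$, hold together with $\bb<\spl<\nonm$?
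\end{que}

Theorem A and the main theorem of \cite{Yam} place different invariants in the same gap of the diagram.

\begin{que}
Can $\spl$ and the evasion number $\mathfrak e$ take two distinct values strictly between $\bb$ and $\nonm$ in Cicho\'n's maximum? Are both orders possible?
\end{que}

\end{document}
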